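\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\wH}{\widehat{H}}
\newcommand{\wL}{\widehat{L}}
\newcommand{\wV}{\widehat{V}}
\newcommand{\wk}{\widehat{\kappa}}
\newcommand{\wn}{\widehat{n}}
\newcommand{\wT}{\widehat{T}}
\newcommand{\pibar}{\overline{\Pi}}
\newcommand{\La}{\mathcal{L}^{(\alpha)}}

\begin{document}

\title[Cram\'er's estimate by counting excursions]
{Cram\'er's estimate for the reflected process by counting excursions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a L\'evy process reflected at its infimum, Doney and Griffin showed
that the height of an excursion has an exponential-type tail under the
excursion measure exactly when the overall supremum of the process has
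one, and they found the limiting ratio of the two tails. We give a short
proof which treats all L\'evy processes at once. The probability of passing
a level is replaced by the mean number of excursions which pass it. This
mean is a potential of the descending ladder height process, and
monotonicity is enough to invert it asymptotically. The same inversion
yields their theorem on the L\'evy measure of the ascending ladder height
process.
\end{abstract}

\maketitle

\section{Introduction}\label{sInt}

A random walk $S$ reflected at its running minimum describes the waiting
times in a single server queue, and the longest wait in a busy period is
the height of an excursion of the reflected walk. The first such height is
$h_1=\max_{n<\wT}S_n$, where $\wT=\inf\{n:S_n<0\}$. For a L\'evy process
$X$ started at $0$ the reflected process is
\[
R_t=X_t-\underline{X}_t,\qquad \underline{X}_t=\inf_{s\le t}X_s,
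\]
and the part of $P(h_1>x)$ is played by $\wn(h>x)$, where $\wn$ is the
measure governing the excursions of $R$ from $0$ and $h$ is the height. In
both settings one wants to compare this tail with $P(\tau_x<\infty)$, where
$\tau_x$ is the first time that the unreflected process exceeds $x$.

For random walks the comparison goes back to Iglehart \cite{Ig}. Suppose
that Cram\'er's condition $Ee^{\gamma S_1}=1$ holds for some $\gamma>0$, so
that in the non-lattice case $e^{\gamma x}P(\tau_x<\infty)$ has a finite
limit $\Gamma$. Splitting the path at time $\wT$ then gives
\[
\lim_{x\to\infty}e^{\gamma x}P(h_1>x)
=\Gamma\,\bigl(1-Ee^{\gamma S_{\wT}}\bigr).
\]
For a non-lattice L\'evy process with $Ee^{\gamma X_1}=1$, Bertoin and
Doney \cite{BD} showed that $e^{\gamma x}P(\tau_x<\infty)$ again has a
finite limit $\Gamma^*$. The corresponding estimate for excursions is
\begin{equation}\label{cramer}
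\lim_{x\to\infty}e^{\gamma x}\,\wn(h>x)=\wk(\gamma)\Gamma^*,
\end{equation}
with $\wk$ the Laplace exponent of the strict descending ladder height
process $\wH$. This is harder, because there may be no first excursion at
which to split the path. It was stated by Doney and Maller \cite{DM}. Doney
and Griffin \cite{DG} pointed out a gap in that proof, and closed it by
means of a more general theorem.

To state it, write $f\in\La$ if $f(x)$ is positive and finite for large $x$
and
\[
\lim_{x\to\infty}\frac{f(x+y)}{f(x)}=e^{-\alpha y},\qquad y\in\mathbb{R}.
\]
The purpose of this note is to give a simpler proof of the following
result, which is Theorem 1.1 of \cite{DG}. (Here and below, numbering and
descriptions of proofs refer to the arXiv version of that paper.)

\begin{thm}\label{T1}
Let $X$ be an arbitrary L\'evy process and let $\alpha>0$. The conditions
$P(\tau_x<\infty)\in\La$ and $\wn(h>x)\in\La$ are equivalent, and either of
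them implies
\begin{equation}\label{ratio}
\lim_{x\to\infty}\frac{\wn(h>x)}{P(\tau_x<\infty)}=\wk(\alpha).
\end{equation}
\end{thm}

The substantial implication is the one leading from $P(\tau_x<\infty)$ to
$\wn(h>x)$. In \cite{DG} it is proved by cutting the path at the first
excursion higher than $\delta$. This calls for a formula for the L\'evy
measure of $\wH$ in terms of $\wn$, a decomposition of $\wH$ into two
independent subordinators, a criterion for $\wn$ to be finite, and separate
arguments for three classes of processes.

We need none of these. Our proof goes through the function
\begin{equation}\label{m}
m(x)=\int_{[0,\infty)}\wn(h>x+y)\,\wV(dy),
\end{equation}
where $\wV$ is the renewal measure of $\wH$, and it has two steps. First,
$m(x)$ is the mean number of excursions during which $X$ exceeds $x$. That
number has a geometrically bounded tail, so $m(x)\sim P(\tau_x<\infty)$
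whenever the latter tends to $0$ (Proposition \ref{P1}). Second, for
monotone functions, integration against $\wV$ as in \eqref{m} neither
creates nor destroys membership of $\La$ (Proposition \ref{P2}). The second
step does not involve excursions, and uses only the Markov property of
$\wH$ at a fixed time.

Let $\pibar_X$ and $\pibar_H$ be the upper tails of the L\'evy measures of
$X$ and of its ascending ladder height process $H$. They are related by an
integral of the same form as \eqref{m}, so we also obtain Theorem 1.2 of
\cite{DG} with no further work.

\begin{thm}\label{T2}
Let $X$ be an arbitrary L\'evy process and let $\alpha>0$. The conditions
$\pibar_X\in\La$ and $\pibar_H\in\La$ are equivalent, and either of them
implies
\[
\lim_{x\to\infty}\frac{\pibar_X(x)}{\pibar_H(x)}=\wk(\alpha).
\]
\end{thm}

For processes drifting to $-\infty$ this statement appears in
Kl\"uppelberg, Kyprianou and Maller \cite{KKM}, with a proof which was
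repaired in \cite{DG}. There the two theorems are combined with the ruin
estimate of \cite{KKM} to find the asymptotics of $\wn(h>x)$ when
$\pibar_X$ is convolution equivalent. A third theorem in \cite{DG}, on the
necessity of convolution equivalence for that ruin estimate, is a separate
matter and is not reproved here. For recent work on excursion heights when
$\pibar_X$ is regularly varying, see \cite{CWX} and \cite{WX}.

\begin{remark}
The devices we use are familiar, and the gain comes from applying them to
$m$. The compensation formula followed by dominated convergence is how
\cite{DG} proves the easier implication in Theorem \ref{T1}. The geometric
bound is the usual estimate for the number of visits of a Markov process to
a set. Under Cram\'er's condition, Griffin \cite[Proposition 4.1]{G} has
shown that asymptotically only one excursion passes a high level, but he
deduces this from \eqref{cramer}. Identity \eqref{markov} below is the
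standard identity for potentials, and takes the place of Iglehart's
splitting. The squeeze which follows it is that of the monotone density
theorem \cite[Theorem 1.7.2]{BGT}, and similar squeezes occur in \cite{DG}.
\end{remark}

The deduction of \eqref{cramer}, the random walk version of Theorem
\ref{T1} and the case $\alpha=0$ are taken up in the remarks of Section
\ref{sPro}.

\section{Preliminaries}\label{sPre}

We keep the conventions of \cite{DG}, and recall the textbook facts that we
need; see \cite[Chapters O, IV and VI]{B} or \cite{D}. We assume
$X\not\equiv0$, since otherwise none of the functions in the theorems
belongs to $\La$.

Let $(\wL^{-1},\wH)$ be the strict descending ladder process of $X$, so
that $\wL$ is a local time for $R$ at $0$ and $\wH_t=-X_{\wL^{-1}_t}$. If
$0$ is irregular for $(-\infty,0)$, in particular if $X$ is compound
Poisson, the strict ladder epochs are discrete, and as usual they are
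indexed by the points of an independent Poisson process. With this
convention everything below holds for every $X$.

The process $\wH$ is a subordinator started at $0$ and killed at a time
$\eta\in(0,\infty]$. We put $\wH_t=\infty$ for $t\ge\eta$, and give all
functions the value $0$ at $\infty$. Its renewal measure is
$\wV(dy)=\int_0^\infty P(\wH_t\in dy)\,dt$ on $[0,\infty)$. For $\lambda>0$
we have $0<\wk(\lambda)<\infty$ and
\begin{equation}\label{laplace}
Ee^{-\lambda\wH_t}=e^{-t\wk(\lambda)},\qquad
\int_{[0,\infty)}e^{-\lambda y}\,\wV(dy)=\frac1{\wk(\lambda)}.
\end{equation}

Each non-empty interval $[\wL^{-1}_{t-},\wL^{-1}_t)$ carries an excursion
$e_t$ of $R$. On this interval $\underline X$ equals $-\wH_{t-}$, so the
supremum of $X$ over it is $h(e_t)-\wH_{t-}$. At the finite right endpoints
of these intervals, and at all times outside their union,
$X=\underline X\le0$. The excursions form a Poisson point process with
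characteristic measure $\wn$, stopped at $\eta$, which when finite is the
index of the excursion of infinite length. The compensation formula states
that
\begin{equation}\label{comp}
E\sum_t\Phi_t(e_t)=E\int_0^{\eta}\wn(\Phi_t)\,dt
\end{equation}
for every non-negative functional $\Phi$ which is predictable in the
filtration $(\mathcal F_{\wL^{-1}_t})$.

The ascending ladder height process $H$ enters only in Theorem \ref{T2}. It
is taken in the weak sense, with the local times normalised to make the
constant in the Wiener--Hopf factorisation equal to $1$. Vigon's
\emph{\'equation amicale invers\'ee} (\cite{V}; see also
\cite[(5.3.4)]{D}) then reads
\begin{equation}\label{vigon}
\pibar_H(x)=\int_{[0,\infty)}\pibar_X(x+y)\,\wV(dy),\qquad x>0.
\end{equation}

From now on we write $p(x)=P(\tau_x<\infty)$. Our only use of excursion
theory is the following bound, whose right side is read as $\infty$ if
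$p(x)=1$.

\begin{prop}\label{P1}
For every $x>0$, the function $m$ defined in \eqref{m} satisfies
\begin{equation}\label{count}
p(x)\le m(x)\le\frac{p(x)}{1-p(x)}.
\end{equation}
\end{prop}

\noindent\textbf{Proof of Proposition \ref{P1}}\ \
The number of excursions during which $X$ exceeds $x$ is
\[
N=\sum_t I\bigl(h(e_t)>x+\wH_{t-}\bigr).
\]
Since $\wH_{t-}$ is predictable, and equals $\wH_t$ for all but countably
many $t$, \eqref{comp} gives $EN=m(x)$. Also $P(N\ge1)=p(x)$, because
$X\le0$ outside the excursion intervals. This proves the lower bound.

Every completed excursion leaves $X$ in $(-\infty,0]$. So if $N\ge k$, then
$X$ makes at least $k$ successive passages from $(-\infty,0]$ to
$(x,\infty)$. From any starting point $z\le0$ the probability of ever
exceeding $x$ is $p(x-z)\le p(x)$. The strong Markov property, applied at
the first return to $(-\infty,0]$ after each passage, therefore gives
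$P(N\ge k)\le p(x)^k$. Summing over $k\ge1$ proves the upper bound.
\qed

\section{$\La$ and the renewal measure}\label{sLa}

We use two immediate properties of $\La$ for $\alpha>0$. If $f\in\La$ and
$g/f$ has a limit in $(0,\infty)$, then $g\in\La$. If $f\in\La$ is
non-increasing then $f(x)\to0$, since a positive limit would force
$f(x+1)/f(x)\to1$.

\begin{prop}\label{P2}
Let $\alpha>0$, let $f:(0,\infty)\to[0,\infty]$ be non-increasing, and put
\[
F(x)=\int_{[0,\infty)}f(x+y)\,\wV(dy)=E\int_0^\infty f(x+\wH_s)\,ds.
\]
Then $f\in\La$ if and only if $F\in\La$, and when this holds
$f(x)/F(x)\to\wk(\alpha)$ as $x\to\infty$.
\end{prop}

\noindent\textbf{Proof of Proposition \ref{P2}}\ \
As $0<\wk(\alpha)<\infty$, it is enough to derive the limit from each of
the two conditions.

Suppose $f\in\La$. For all large $x$ we have $f(x+1)\le e^{-\alpha/2}f(x)$,
and hence, by iteration and monotonicity,
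$f(x+y)/f(x)\le e^{\alpha(1-y)/2}$ for all $y\ge0$. By \eqref{laplace} and
dominated convergence,
\[
\frac{F(x)}{f(x)}\to\int_{[0,\infty)}e^{-\alpha y}\,\wV(dy)
=\frac1{\wk(\alpha)}.
\]

Suppose instead that $F\in\La$. Fix $c>0$, and take $t>0$ small enough that
$P(\wH_t\le c)>0$. The Markov property of $\wH$ at time $t$ gives
\begin{equation}\label{markov}
F(x)=E\int_0^t f(x+\wH_s)\,ds+EF(x+\wH_t).
\end{equation}
Since $f$ is non-increasing and $0\le\wH_s\le\wH_t$ for $s\le t$, it
follows that, whenever $F(x)<\infty$,
\begin{equation}\label{squeeze}
tP(\wH_t\le c)\,f(x+c)\le F(x)-EF(x+\wH_t)\le tf(x).
\end{equation}
Divide by $F(x)$ and let $x\to\infty$. Because $F$ is non-increasing,
bounded convergence applies to the middle term, and its limit is
$1-Ee^{-\alpha\wH_t}=1-e^{-t\wk(\alpha)}$. Using
$F(x)\sim e^{\alpha c}F(x+c)$ in the left term, we obtain
\[
\frac{1-e^{-t\wk(\alpha)}}{t}
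\le\liminf_{x\to\infty}\frac{f(x)}{F(x)}
\le\limsup_{x\to\infty}\frac{f(x)}{F(x)}
\le\frac{e^{\alpha c}}{P(\wH_t\le c)}\cdot\frac{1-e^{-t\wk(\alpha)}}{t}.
\]
As $t\downarrow0$, right continuity gives $P(\wH_t\le c)\to1$, so the outer
terms tend to $\wk(\alpha)$ and $e^{\alpha c}\,\wk(\alpha)$. It remains to
let $c\downarrow0$.
\qed

\section{Proofs}\label{sPro}

\noindent\textbf{Proof of Theorem \ref{T1}}\ \
The functions $p$ and $m$ are non-increasing and $p\le m$, so if either is
in $\La$ then $p(x)\to0$. In that case \eqref{count} gives $p(x)\sim m(x)$,
and both are in $\La$. By Proposition \ref{P2} with $f(x)=\wn(h>x)$ and
$F=m$, this happens exactly when $\wn(h>x)\in\La$, and then
\[
\wn(h>x)\sim\wk(\alpha)\,m(x)\sim\wk(\alpha)\,p(x),
\]
which is \eqref{ratio}.
\qed
\medskip

\begin{remark}
When $\Gamma^*>0$, \eqref{cramer} is the case $\alpha=\gamma$ of Theorem
\ref{T1}. When $\Gamma^*=0$, \eqref{count} gives $m(x)=o(e^{-\gamma x})$.
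The first inequality in \eqref{squeeze}, which does not depend on the
assumption $F\in\La$, shows that $\wn(h>x+c)=O(m(x))$. Hence \eqref{cramer}
holds in this case too.
\end{remark}

\begin{remark}
Theorem \ref{T1} holds for any normalisation of $\wL$. Given a random walk
$S$, run it at the jump times of an independent Poisson process, and
normalise $\wL$ so that $\wn$ has mass $1$. Then $\wn(h>x)=P(h_1>x)$ and
$\wk(\alpha)=1-E(e^{\alpha S_{\wT}};\wT<\infty)$, so the theorem contains
its discrete time version.
\end{remark}

\begin{remark}
Suppose that $X_t\to-\infty$ a.s.\ and $p\in\mathcal{L}^{(0)}$. Then
$p(x)\to0$, so $m(x)\sim p(x)$, and $\wH$ is not killed. The second half of
the proof of Proposition \ref{P2} applies unchanged with $\alpha=0$, and
gives $\wn(h>x)/p(x)\to\wk(0)=0$, as noted in \cite[Remark 4.2]{DG}.
\end{remark}
\medskip

\noindent\textbf{Proof of Theorem \ref{T2}}\ \
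Apply Proposition \ref{P2} to $f=\pibar_X$, for which $F=\pibar_H$ by
\eqref{vigon}.
\qed

\end{document}
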